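\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\hypersetup{hidelinks}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\numberwithin{equation}{section}

\begin{document}

\title[Extremal sequences without elements of maximal order]
{Extremal minimal zero-sum sequences \\ without elements of maximal order: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_0$ be a finite abelian group of exponent $n=2^ap^b$, where $p$ is an odd
prime, $a\ge2$, and $b\ge1$. Geroldinger, Qu, and Wang showed that, for almost
all $r$, some minimal zero-sum sequence of maximal length over $C_2^r\oplus G_0$
has no term of order $n$. We give a short, self-contained proof of their theorem,
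including their bound on the number of exceptional $r$. It rests on two
elementary observations, one on symmetric differences and one on subcubes of
$\F_2^k$. A variation of one step improves the bound by a logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group and let $\mathsf D(G)$ be its Davenport
constant. A minimal zero-sum sequence over $G$ is called \emph{extremal} if it
has the largest possible length $\mathsf D(G)$. An old conjecture
(see \cite[Conjecture~6.1]{Ga-Ge99}) predicted that every extremal sequence has
a term of order $\exp(G)$. This is true for groups of rank at most two and for
$p$-groups (see \cite{Gi10} and the account in \cite[Section~1]{Ge-Qu-Wa26}).
Geroldinger, Qu, and Wang recently refuted the conjecture by proving the
following result.

\begin{theorem}[{\cite[Theorem~1.1]{Ge-Qu-Wa26}}]\label{main}
Let $p$ be an odd prime, $a\ge2$, $b\ge1$, and let $G_0$ be a finite abelian
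group with $\exp(G_0)=n=2^ap^b$. Put $G_r=C_2^r\oplus G_0$, and call $r\in\N_0$
\emph{exceptional} unless there is a minimal zero-sum sequence $S$ over $G_r$ with
$$
|S|=\mathsf D(G_r)\qquad\text{and}\qquad
\ord(g)\mid n/2\ \text{ or }\ \ord(g)\mid 2^a\ \text{ for each term $g$ of $S$}.
$$
Then only $O_{G_0}\big((\log(x+2))^{a+1}\big)$ integers $r\in[0,x]$ are
exceptional. In particular, the non-exceptional integers have natural density one.
\end{theorem}

The purpose of this note is to give a simpler proof. We keep the counting scheme
of \cite{Ge-Qu-Wa26}. With $k_r=\mathsf D(G_r)-r-1$, it reduces the theorem to
two facts.
\begin{itemize}
\item[(a)] We have $k_r=O_{G_0}(\log(r+2))$.
\item[(b)] For each $k$, only $O_{G_0}((k+1)^a)$ exceptional $r$ satisfy $k_r=k$.
\end{itemize}

Fact (a) was proved by Liu \cite[Theorem~1.4]{Li26} and in
\cite[Lemma~2.4]{Ge-Qu-Wa26}; for related bounds on binary codes see
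\cite{Br-Go-Gu19}. The difficulty comes from the Sylow $2$-subgroup of $G_0$.
To handle it, both papers represent a zero-sum condition by a sparse or low-degree
polynomial, multiply its translates along a subspace, and apply a dimension bound
to the product. We instead remove this Sylow subgroup altogether, by repeatedly
taking the symmetric difference of two subsequences (Lemma~\ref{halving}; we know
of no earlier occurrence of this inequality). What remains is the easy case of a
$p$-group, for which we reproduce the covering argument of
\cite[Theorem~3.1 and Corollary~3.2]{Li26}. The implied constant obtained in this
way is much larger than the known ones, but its size plays no role in
Theorem~\ref{main}.

In \cite{Ge-Qu-Wa26}, Fact (b) is obtained by concentrating the $2$-components on
few terms and separating them from the $p$-components. This requires an expansion
of parities into monomials, an auxiliary zero-sum problem over a large $2$-group,
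and three successive modifications of the sequence. We pursue the same goal, but
view a minimal zero-sum sequence as a system of point masses in $\F_2^k$
(Lemma~\ref{duality}). Separating components and raising the rank are then trivial
operations. The concentration comes down to the remark that a hyperplane meets a
subcube of dimension greater than $a$ in a multiple of $2^a$ points. No result on
zero-sum sequences is assumed, not even the value of the Davenport constant of
$p$-groups.

The same point of view gives a sharper bound with little extra work.

\begin{theorem}\label{sharper}
In Theorem~\ref{main}, only $O_{G_0}\big((\log(x+2))^{a}\big)$ integers
$r\in[0,x]$ are exceptional.
\end{theorem}

Section~\ref{sec:prelim} contains the notation and three lemmas, and
Section~\ref{sec:main} completes the proof of Theorem~\ref{main}.
Section~\ref{sec:sharper} is needed for Theorem~\ref{sharper} only.

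\section{Background and three lemmas}\label{sec:prelim}

Intervals $[x,y]$ consist of integers. We write $C_m$ for a cyclic group of order
$m$ and identify $C_2^r$ with $\F_2^r$. Let $G$ be a finite abelian group, and let
$S=g_1\cdot\ldots\cdot g_\ell$ be a sequence over $G$ of length $|S|=\ell$. For
$A\subseteq[1,\ell]$, put $\sigma_A=\sum_{i\in A}g_i$. We say that $S$ is
\begin{itemize}
\item \emph{zero-sum free} if $\sigma_A=0$ holds only for $A=\emptyset$,
\item a \emph{minimal zero-sum sequence} if $\ell\ge1$ and $\sigma_A=0$ holds
precisely for $A=\emptyset$ and $A=[1,\ell]$.
\end{itemize}
The largest lengths of such sequences are denoted by $\mathsf d(G)$ and
$\mathsf D(G)$, respectively. Deleting a term shows that
$\mathsf D(G)\le\mathsf d(G)+1$. For a commutative ring $R$, the group ring $R[G]$
has the basis $(X^g)_{g\in G}$, with $X^gX^h=X^{g+h}$.

\begin{lemma}\label{halving}
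Let $G$ be a finite abelian group, let $z\in G$ have order $2$, and put
$G'=(G/\langle z\rangle)\oplus 2G$. Then $\mathsf d(G)\le\mathsf d(G')+1$.
\end{lemma}

\begin{proof}
Let $g_1\cdot\ldots\cdot g_\ell$ be a sequence over $G$ with
$\ell\ge\mathsf d(G')+2$. Since $\ell>\mathsf d(G/\langle z\rangle)$, there is a
nonempty $A\subseteq[1,\ell]$ with $\sigma_A\in\{0,z\}$. Fix $j\in A$ and consider
the $\ell-1$ elements
$$
(g_i+\langle z\rangle,\,2g_i)\quad(i\in A\setminus\{j\}),\qquad\qquad
(g_i+\langle z\rangle,\,0)\quad(i\in[1,\ell]\setminus A)
$$
of $G'$. As $\ell-1>\mathsf d(G')$, there is a nonempty
$B\subseteq[1,\ell]\setminus\{j\}$ with $\sigma_B\in\{0,z\}$ and
$2\sigma_{A\cap B}=0$. The symmetric difference $A\triangle B$ contains $j$, and
$$
\sigma_{A\triangle B}=\sigma_A+\sigma_B-2\sigma_{A\cap B}=\sigma_A+\sigma_B .
$$
Hence one of the nonempty sets $A$, $B$, $A\triangle B$ has sum zero.
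\end{proof}

Since $2C_2^r=\{0\}$, passing from $G$ to $G'$ does not duplicate a summand
$C_2^r$. This is what we exploit in Step~1 below. Step~2 is the argument from
\cite{Li26} mentioned in the introduction, an instance of the group algebra method
of \cite{Ol69, EB-Kr69}.

\begin{lemma}\label{growth}
Let $Q$ be a finite abelian $2$-group and let $P$ be a finite abelian $p$-group,
where $p$ is an odd prime. Then
$$
\mathsf d(C_2^r\oplus Q\oplus P)\le r+O_{Q,P}(\log(r+2))\qquad\text{for all }r\in\N_0 .
$$
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{Reduction to $Q=\{0\}$.}
Suppose that $\exp(Q)=2^m>1$. Choose a nonzero $z\in2^{m-1}Q$ and put
$Q'=(Q/\langle z\rangle)\oplus2Q$. By Lemma~\ref{halving},
$$
\mathsf d(C_2^r\oplus Q\oplus P)\le\mathsf d(C_2^r\oplus Q'\oplus P^2)+1
\qquad\text{for all }r\in\N_0,
$$
so we may replace $(Q,P)$ by $(Q',P^2)$. We have $2^mQ'=\{0\}$ and
$|2^{m-1}Q'|=|2^{m-1}Q|/2$. Thus finitely many replacements lower the exponent of
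the $2$-group, and finitely many more make it trivial. None of this depends on $r$.

\smallskip\noindent
\textbf{Step 2.} \emph{The case $Q=\{0\}$.}
Let $\prod_{i=1}^\ell(g_i+h_i)$ be zero-sum free, with $g_i\in C_2^r$ and
$h_i\in P$. Let $\chi$ run through the $2^r$ characters $C_2^r\to\{\pm1\}$. Fix
$\epsilon\in\{\pm1\}^\ell$ and put
$$
\Pi_\chi=\prod_{i=1}^\ell\big(1-\epsilon_i\chi(g_i)X^{h_i}\big)\in\F_p[P].
$$
When we expand $\sum_\chi\Pi_\chi$, a set $A\subseteq[1,\ell]$ contributes to the
coefficient of $X^0$ only if $\sum_{i\in A}h_i=0$ and, by orthogonality,
$\sum_{i\in A}g_i=0$. This forces $A=\emptyset$, so the coefficient is $2^r$, which
is nonzero in $\F_p$. Hence we can choose $\chi$ with $\Pi_\chi\ne0$.

Put $J=\{i\colon\epsilon_i=\chi(g_i)\}$. Each $i\in J$ contributes the factor
$1-X^{h_i}$ to $\Pi_\chi$. In characteristic $p$ we have
$(1-X^h)^{|P|}=1-X^{|P|h}=0$, so every $h\in P$ occurs fewer than $|P|$ times among
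the $h_i$ with $i\in J$. Thus $|J|\le t:=|P|^2$. The pair $(\chi,J)$ determines
$\epsilon$, and $\epsilon$ was arbitrary, whence
$$
2^\ell\le2^r(\ell+1)^t,\qquad\text{that is,}\qquad \ell\le r+t\log_2(\ell+1).
$$
Since $t\log_2(\ell+1)\le\ell/2+O_t(1)$, this gives first $\ell\le2r+O_t(1)$ and
then $\ell\le r+O_t(\log(r+2))$.
\end{proof}

We turn to point masses. Let $k\in\N_0$. A function $f\colon\F_2^k\to\F_2$ is
\emph{affine} if it is a linear form plus a constant. For such an $f$ and a map
$w\colon\F_2^k\to G$, we set
$$
w[f]=\sum_{y\,:\,f(y)=1}w(y).
$$
We call $w$ \emph{admissible} if the affine functions $f$ with $w[f]=0$ are
precisely the two constant ones. In other words, the whole space has mass zero and
no affine hyperplane does. For $h\in G$ and $y\in\F_2^k$, let $h\delta_y$ be the map
with value $h$ at $y$ and value $0$ elsewhere.

The next lemma is the standard passage between a parity-check matrix and a generator
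matrix of a binary code. For similar translations in zero-sum theory, see
\cite{Pl-Sc11}, \cite[Proposition~2.2 and Section~4]{Li26}, and
\cite[Section~2]{Ge-Qu-Wa26}.

\begin{lemma}\label{duality}
Let $G$ be a finite abelian group, let $r,k\in\N_0$ and $\ell=r+k+1$, and let
$h_1,\ldots,h_\ell\in G$. The following statements are equivalent.
\begin{enumerate}
\item There are $g_1,\ldots,g_\ell\in\F_2^r$ such that $\prod_{i=1}^\ell(g_i+h_i)$
is a minimal zero-sum sequence over $\F_2^r\oplus G$.
\item There are $y_1,\ldots,y_\ell\in\F_2^k$, not necessarily distinct, such that
$w=\sum_{i=1}^\ell h_i\delta_{y_i}$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\F_2^\ell$ put $F(x)=\sum_{i\,:\,x_i=1}h_i$, and let
$\mathbf 1=(1,\ldots,1)\in\F_2^\ell$. By definition, $\prod_i(g_i+h_i)$ is a minimal
zero-sum sequence if and only if the space
$V=\{x\in\F_2^\ell\colon\sum_ix_ig_i=0\}$ satisfies
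\begin{equation}\label{zeros}
\{x\in V\colon F(x)=0\}=\{0,\mathbf 1\}.
\end{equation}
For any choice of points $y_i$ and any affine $f$, we have $w[f]=F(\ev f)$, where
$\ev f=(f(y_1),\ldots,f(y_\ell))$.

(1)$\,\Rightarrow\,$(2). Since $\dim V\ge\ell-r=k+1$, there are linearly independent
vectors $\mathbf 1,v_1,\ldots,v_k$ in $V$. Let $y_1,\ldots,y_\ell$ be the columns of
the matrix with rows $v_1,\ldots,v_k$. If $f(t_1,\ldots,t_k)=c_0+\sum_jc_jt_j$, then
$\ev f=c_0\mathbf 1+\sum_jc_jv_j\in V$. By \eqref{zeros}, we have $w[f]=0$ if and
only if $c_1=\ldots=c_k=0$.

(2)$\,\Rightarrow\,$(1). If $\ev f=0$, then $w[f]=0$, so $f$ is constant and hence
zero. Thus the image $V$ of the linear map $\ev$ has dimension $k+1$, and it
satisfies \eqref{zeros} because $w$ is admissible. Take for $g_i$ the class of the
$i$th unit vector in $\F_2^\ell/V\cong\F_2^r$. Then $\sum_ix_ig_i=0$ if and only if
$x\in V$, and (1) follows.
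\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Write $G_0=Q\oplus P$, where $\exp(Q)=2^a$ and $\exp(P)=p^b$, and recall that
$k_r=\mathsf D(G_r)-r-1$. A basis of $C_2^r$ together with its sum is a minimal
zero-sum sequence, so $k_r\ge0$. By Lemma~\ref{growth}, there is a constant
$C=C(G_0)>0$ such that
\begin{equation}\label{k-bound}
0\le k_r\le C\log(r+2)\qquad\text{for all }r\in\N_0 .
\end{equation}
For $k\in\N_0$, we put $N(k)=(k+1)^a$ and prove two assertions.

\medskip\noindent
\textbf{A1.} \emph{For every map $u\colon\F_2^k\to Q$ there is a map
$u'\colon\F_2^k\to Q$ which is nonzero at no more than $N(k)$ points and satisfies
$u'[f]=u[f]$ for all affine $f$.}

\begin{proof}[Proof of \textbf{A1}]
Let $y\in\F_2^k$ have Hamming weight $d>a$, and let $U$ be the subspace spanned by
the $d$ unit vectors whose sum is $y$. An affine function takes the value $1$ at
exactly $0$, $2^{d-1}$, or $2^d$ points of $U$, and each of these numbers
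annihilates $Q$. Hence subtracting the constant $u(y)$ from $u$ at all points of $U$
changes no $u[f]$. This operation makes $u$ vanish at $y$, and all other points that
it affects have smaller Hamming weight. Perform it for every $y$ of weight greater
than $a$, in order of decreasing weight. The resulting map is supported on the points
of weight at most $a$, and their number is $\sum_{j=0}^a\binom kj\le N(k)$.
\end{proof}

Subcube identities of this kind are familiar from the optimization of quantum
circuits; see \cite{Am-Ma-Mo14, Am-Mo19}.

\medskip\noindent
\textbf{A2.} \emph{There are at most $N(k)$ exceptional integers $r$ with $k_r=k$.}

\begin{proof}[Proof of \textbf{A2}]
We may suppose that $k_s=k$ for some $s\in\N_0$, and we take the least such $s$. Apply
Lemma~\ref{duality} to an extremal sequence over $G_s$, which has length $s+k+1$. We
obtain an admissible map $\sum_{i=1}^{s+k+1}(p_i+q_i)\delta_{y_i}$ on $\F_2^k$, with
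$p_i\in P$ and $q_i\in Q$. Apply \textbf{A1} to $u=\sum_iq_i\delta_{y_i}$. Then
$$
\sum_{i=1}^{s+k+1}p_i\delta_{y_i}\ +\sum_{y\,:\,u'(y)\ne0}u'(y)\delta_y
$$
is again admissible. This expression has at most $s+N(k)+k+1$ summands, and all its
coefficients lie in $P\cup Q$.

Let $r\ge s+N(k)$ with $k_r=k$. Append summands $0\delta_0$ until there are exactly
$r+k+1=\mathsf D(G_r)$ summands. Now Lemma~\ref{duality} yields a minimal zero-sum
sequence over $G_r$ of length $\mathsf D(G_r)$, each term of which lies in
$C_2^r\oplus P$ or in $C_2^r\oplus Q$. The order of such a term divides $2p^b$ or
$2^a$, and $2p^b\mid n/2$ because $a\ge2$. So $r$ is not exceptional. Therefore all
exceptional $r$ with $k_r=k$ lie in $[s,s+N(k)-1]$.
\end{proof}

Let $x\ge0$ and $K=\lfloor C\log(x+2)\rfloor$. By \eqref{k-bound} and \textbf{A2},
the number of exceptional $r\in[0,x]$ is at most
\begin{equation}\label{count}
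\sum_{k=0}^KN(k)\le(K+1)N(K).
\end{equation}
The right-hand side equals $(K+1)^{a+1}=O_{G_0}\big((\log(x+2))^{a+1}\big)$, and
Theorem~\ref{main} is proved. \qed

\section{Proof of Theorem~\ref{sharper}}\label{sec:sharper}

Let $\rho$ be the rank of $Q$. The value of $N(k)$ entered the proof of \textbf{A2}
only through \textbf{A1}. In view of \eqref{count}, it therefore suffices to prove
\textbf{A1} with $N(k)=2\rho(2k+1)^{a-1}$. A bound of this order is suggested by the
covering radius of Reed--Muller codes (see \cite{Co-Li92} and its use in
\cite{Am-Mo19}); we give a direct proof.

Let $R=\Z[\F_2^k]$, and let $I$ be the ideal of elements with coefficient sum zero.
It is generated by $X^{e_1}-1,\ldots,X^{e_k}-1$, where $e_1,\ldots,e_k$ are the unit
vectors.

\medskip\noindent
\textbf{A3.} \emph{For every $m\ge1$, each $\alpha\in R$ is congruent modulo
$I^{m+1}$ to an element with at most $2(2k+1)^{m-1}$ nonzero coefficients.}

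\begin{proof}[Proof of \textbf{A3}]
We have $X^{y+y'}-1\equiv(X^y-1)+(X^{y'}-1)\pmod{I^2}$. Hence
$\sum_yc_yX^y\equiv\big(\sum_yc_y-1\big)+X^{\sum_yc_yy}\pmod{I^2}$, which settles
the case $m=1$. For $m\ge2$, write $\alpha=c+\sum_{j=1}^k(X^{e_j}-1)\alpha_j$ with
$c\in\Z$ and $\alpha_j\in R$, and reduce each $\alpha_j$ modulo $I^m$ by induction.
This preserves $\alpha$ modulo $I^{m+1}$ and leaves at most
$1+2k\cdot2(2k+1)^{m-2}\le2(2k+1)^{m-1}$ nonzero coefficients.
\end{proof}

Regard the elements of $R$ as maps $\F_2^k\to\Z$. Let $\beta\in I^{a+1}$ and let $f$
be affine. The ring homomorphism $\chi\colon R\to\Z$ with
$\chi(X^y)=(-1)^{f(y)-f(0)}$ maps $I$ into $2\Z$. Since $\sum_y\beta(y)=0$, we obtain
$$
2\beta[f]=\sum_y\beta(y)\big(1-(-1)^{f(y)}\big)=\pm\chi(\beta)\in2^{a+1}\Z,
$$
so $\beta[f]$ annihilates $Q$.

Now let $q_1,\ldots,q_\rho$ generate $Q$, and write a given map $u\colon\F_2^k\to Q$
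as $u=\sum_{i=1}^\rho\alpha_iq_i$ with $\alpha_i\in R$. Reduce each $\alpha_i$ modulo
$I^{a+1}$ according to \textbf{A3}. By the previous paragraph no $u[f]$ changes, and
the new map is nonzero at no more than $2\rho(2k+1)^{a-1}$ points. \qed

\end{document}
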